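\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Truncations and bigraded Koszul algebras]
{Truncations and subalgebras of bigraded Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Blum's theorem that the Koszul
property passes from a bigraded algebra to its diagonal subalgebras and
generalized Veronese subrings. It consists of a lemma on truncations
and one induction on the homological degree.
\end{abstract}

\maketitle

\section*{Introduction}
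This note is about two constructions that can be applied to a standard
bigraded algebra $R$ over a field $K$. Given $(a,b)\in\NN^2$ different
from $(0,0)$, keeping only the components of bidegree $(ia,ib)$ produces
the diagonal subalgebra $R_\Delta$, and keeping those of bidegree
$(ia,jb)$ produces the generalized Veronese subring $R_{\tilde\Delta}$.
Suppose that $R$ is Koszul, meaning that the minimal free resolution of
$K$ over $R$ is linear. Conca, Herzog, Trung and Valla \cite{CHTV} asked
whether $R_\Delta$ must then be Koszul. Blum \cite[Theorem 2.1]{B}
proved that both $R_\Delta$ and $R_{\tilde\Delta}$ are. For ordinary
Veronese subrings and Segre products this goes back to Backelin and
Fr\"oberg \cite{BF}.

Blum's proof has three stages. He first applies Herzog's theorem on
algebra retracts \cite{H} to the ideals generated by $R_{(1,0)}$ and by
$R_{(0,1)}$. Next he shows that the sidediagonal and relative Veronese
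modules of $R$ have linear resolutions. This takes a double induction,
a table of shifts and an estimate for exact complexes from \cite{CHTV}.
Finally he derives, case by case, regularity bounds that imply the
theorem. For diagonals, Bruns and Conca sketch a variant after
\cite[Theorem 3.3]{BC}; it relies on what they call an involved
induction, which they do not carry out.

Our proof rests on the observation that truncating a module at a
bidegree, and shifting it back to the origin, does not increase its
regularity. The theorem then follows from a single induction, run over
all modules at once. Both kinds of subalgebras and all $(a,b)$ are
handled together, and nothing is quoted beyond elementary homological
algebra. The linearity of the sidediagonal modules is no longer a
separate stage, and comes out as a corollary. We do not need, and do not
reprove, the finer bounds of \cite[Theorem 2.6]{B}.

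Several ingredients come from earlier work. The use of a retract is
Blum's idea \cite[Lemma 2.2]{B}. Formula \eqref{retract} below, which we
prove directly, is the regularity form of Herzog's product formula for
Poincar\'e series \cite{H}; see also \cite[Proposition 1.4]{OHH}. The
closest model for our induction is the singly graded argument of Conca,
De Negri and Rossi \cite[Lemma 3.4 and Theorem 3.5]{CDR}, who obtain the
Veronese modules of \cite{ABH} from powers of the maximal ideal. That
truncations of a multigraded polynomial ring have linear resolutions was
noted by Eisenbud, Erman and Schreyer \cite{EES}. What we add is the
bigraded truncation lemma over an arbitrary Koszul algebra, and the
resulting one-step induction.

Section 1 fixes conventions, Section 2 contains the proof, and Section 3
records two by-products.

\section{Notation}
Let $R=K[x_1,\ldots,x_n,y_1,\ldots,y_m]/J$, where $K$ is any field,
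$\deg x_i=(1,0)$, $\deg y_j=(0,1)$, and $J$ is a proper bihomogeneous
ideal. We order $\NN^2$ componentwise and write $|\gamma|=p+q$ for the
total degree of $\gamma=(p,q)$. \emph{All bigraded modules are assumed
to be finitely generated and zero outside $\NN^2$.} Their syzygy modules
then have the same properties.

For a graded module $N$ over a standard graded $K$-algebra $A$, put
$$t_i^A(N)=\sup\{j : \Tor_i^A(N,K)_j\neq 0\},\qquad
\reg_A N=\sup_i\,(t_i^A(N)-i),$$
where $\sup\emptyset=-\infty$. Thus $A$ is Koszul exactly when
$\reg_A K\leq 0$. For bigraded modules these numbers refer to the total
degree. If $0\to U\to V\to W\to 0$ is exact, the long exact sequence of
$\Tor$ gives
\begin{align}
t_i^A(W)&\leq\max\{t_i^A(V),\,t_{i-1}^A(U)\},\label{quot}\\
\reg_A U&\leq\max\{\reg_A V,\,\reg_A W+1\}.\label{sub}
\end{align}

We use two operations on a bigraded $R$-module $M$. The first is
\emph{truncation} at $\delta\in\NN^2$. We set
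$$M_{\geq\delta}=\bigoplus_{\gamma\geq\delta}M_\gamma
\qquad\text{and}\qquad M[\delta]=M_{\geq\delta}(\delta).$$
So $M[\delta]_\gamma=M_{\gamma+\delta}$ for $\gamma\in\NN^2$, the other
components vanish, and $M[\delta][\delta']=M[\delta+\delta']$.

The second is \emph{restriction}. Fix $(a,b)\neq(0,0)$ in $\NN^2$, and
let $L$ be one of the monoids
$$\Delta=\NN(a,b),\qquad \tilde\Delta=\NN(a,0)+\NN(0,b),$$
which coincide if $ab=0$. The nonzero vectors displayed generate $L$
freely. Let $\ell(\lambda)$ be the number of terms when $\lambda\in L$
is written as a sum of these generators, and set
$$M_L=\bigoplus_{\lambda\in L}M_\lambda,
\qquad\text{with $M_\lambda$ placed in degree $\ell(\lambda)$.}$$
Then $R_L$ is a standard graded algebra, and $M\mapsto M_L$ is an exact
functor to graded $R_L$-modules. The two operations are linked by
rounding up to $L$.

\begin{Remark}\label{round}
Let $\gamma\in\NN^2$. Then $R(-\gamma)_L$ is either zero or isomorphic
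to $R[\delta]_L(-k)$ for some $\delta\in\NN^2$ and some $k\leq|\gamma|$.

Indeed, write $\gamma=(p,q)$. If no element of $L$ is $\geq\gamma$, the
module is zero. Otherwise there are least $u,v\in\NN$ with $ua\geq p$
and $vb\geq q$, and they satisfy $u\leq p$ and $v\leq q$. Put
$\lambda=\max\{u,v\}\cdot(a,b)$ for $\Delta$, and $\lambda=(ua,vb)$ for
$\tilde\Delta$. The elements of $L$ that are $\geq\gamma$ form the set
$\lambda+L$. Hence
$$R(-\gamma)_L=\bigoplus_{\mu\in L}R_{\mu+\lambda-\gamma}
=R[\lambda-\gamma]_L(-\ell(\lambda)),$$
and $\ell(\lambda)\leq u+v\leq|\gamma|$.
\end{Remark}

\section{Main result}

\begin{Theorem}[Blum]\label{main}
Let $R$ be Koszul. Then $R_\Delta$ and $R_{\tilde\Delta}$ are Koszul for
every $(a,b)\neq(0,0)$ in $\NN^2$.
\end{Theorem}

We show that neither of our two operations increases regularity,
beginning with truncation.

\begin{Lemma}\label{trunc}
Let $R$ be Koszul. Then $\reg_R M[\delta]\leq\reg_R M$ for every
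bigraded $R$-module $M$ and every $\delta\in\NN^2$.
\end{Lemma}

\begin{proof}
By iteration and symmetry we may assume $\delta=(1,0)$. The subring
$B=\bigoplus_q R_{(0,q)}$ maps isomorphically onto $R/(x_1,\ldots,x_n)$,
so every $B$-module is also an $R$-module.

Let $N\neq0$ be a finitely generated graded $B$-module with minimal
$B$-free resolution $H$, and let $G$ be the minimal $R$-free resolution
of $B$. Form $G\otimes_B H$, with $B$ acting on $G$ through the
inclusion $B\subset R$. This is a complex of free $R$-modules, and it is
minimal because $G$ and $H$ are. It resolves $N$: as $H$ is a bounded
below complex of free $B$-modules, the quasi-isomorphism $G\to B$
induces an $R$-linear quasi-isomorphism
$G\otimes_B H\to B\otimes_B H=H$. Homological and internal degrees both
add in the tensor product, so
\begin{equation}\label{retract}
\reg_R N=\reg_R B+\reg_B N.
\end{equation}
For $N=K$ the left side is $0$ and both terms on the right are
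nonnegative. Therefore $\reg_R B=0$, and $\reg_R N=\reg_B N$ for all
$N$.

Now take $N=M/M_{\geq(1,0)}=\bigoplus_q M_{(0,q)}$. In the minimal
bigraded resolution of $M$, keep only the components whose first degree
is $0$. A summand $R(-p,-q)$ becomes $0$ if $p>0$ and $B(-q)$ if $p=0$.
We obtain a $B$-free resolution of $N$, which shows that
$\reg_R N=\reg_B N\leq\reg_R M$. Applying \eqref{sub} to
$0\to M_{\geq(1,0)}\to M\to N\to 0$ gives
$$\reg_R M[\delta]=\reg_R M_{\geq(1,0)}-1\leq\reg_R M. \qedhere$$
\end{proof}

\begin{Proposition}\label{restr}
Let $R$ be Koszul. Then $\reg_{R_L}M_L\leq\reg_R M$ for every bigraded
$R$-module $M$.
\end{Proposition}

\begin{proof}
Write $t_i$ for $t_i^{R_L}$. We prove by induction on $i$ that, for all
$r\in\NN$ and all $M$,
\begin{equation}\label{claim}
\reg_R M\leq r\quad\Longrightarrow\quad t_i(M_L)\leq i+r.
\end{equation}
This is trivial for $i=-1$. Let $i\geq0$ and $\reg_R M\leq r$, and let
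$0\to Z\to F\to M\to 0$ be the first step of the minimal bigraded
resolution. Then $F$ is a direct sum of modules $R(-\gamma)$ with
$\gamma\in\NN^2$ and $|\gamma|\leq r$, and $\reg_R Z\leq r+1$. The
induction hypothesis gives $t_{i-1}(Z_L)\leq i+r$. Restricting the
sequence to $L$ and using \eqref{quot}, we get
\begin{equation}\label{step}
t_i(M_L)\leq\max\{t_i(F_L),\,i+r\}.
\end{equation}

If $r=0$, then $F_L$ is a direct sum of unshifted copies of $R_L$, so
\eqref{step} proves \eqref{claim} in this case. By Lemma \ref{trunc},
this case includes all the modules $R[\delta]$. Thus
$t_i(R[\delta]_L)\leq i$ for every $\delta\in\NN^2$, and Remark
\ref{round} turns this into $t_i(R(-\gamma)_L)\leq i+|\gamma|$ for every
$\gamma\in\NN^2$. For arbitrary $r$ we therefore have
$t_i(F_L)\leq i+r$, and \eqref{step} proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M=K$ in Proposition \ref{restr}. As $K_L=K$, we get
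$\reg_{R_L}K\leq0$, both for $L=\Delta$ and for $L=\tilde\Delta$.
\end{proof}

\section{Applications}
Up to shifts, the sidediagonal and relative Veronese modules of $R$ are
the modules $R[\delta]_L$. So the following statement recovers
\cite[Corollary 2.5]{B}, from which Blum deduces that a Koszul Rees
algebra or symmetric algebra forces the corresponding powers to have
linear resolutions.

\begin{Corollary}
Let $R$ be Koszul and $\delta\in\NN^2$. Then
$R[\delta]_L=\bigoplus_{\lambda\in L}R_{\lambda+\delta}$ has a linear
resolution over $R_L$.
\end{Corollary}

\begin{proof}
The module lives in nonnegative degrees, and Proposition \ref{restr} and
Lemma \ref{trunc} give
$\reg_{R_L}R[\delta]_L\leq\reg_R R[\delta]\leq0$.
\end{proof}

Blum points out that his results extend to more than two gradings. Our
proof gives this extension in the following form.

\begin{Theorem}
Let $R$ be a standard $\NN^s$-graded Koszul algebra, and let
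$L\subset\NN^s$ be the monoid generated by nonzero vectors
$e_1,\ldots,e_h$ with pairwise disjoint supports. Then
$R_L=\bigoplus_{\lambda\in L}R_\lambda$, graded so that each $R_{e_j}$
has degree $1$, is Koszul.
\end{Theorem}

\begin{proof}
In Remark \ref{round}, take $\lambda=\sum_j u_je_j$, where $u_j\in\NN$
is least such that $u_je_j\geq\gamma$ on the support of $e_j$. Then
$u_j$ is at most the sum of the coordinates of $\gamma$ on that support,
so $\ell(\lambda)=\sum_j u_j\leq|\gamma|$. In Lemma \ref{trunc}, reduce
to a unit vector $\delta$, and let $B$ be the sum of the components of
$R$ whose degree is $0$ in the corresponding coordinate. The rest of
Section 2 is unchanged.
\end{proof}

\end{document}
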